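\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\Ud}{U^{\rm diag}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}

\title{\bf A Short Proof of the Heat Kernel Formula\\ on Homogeneous Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Avramidi's formula for the heat kernel diagonal on
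homogeneous vector bundles over symmetric spaces. Making the holonomy
variables imaginary turns the heat equation on the bundle into a scalar heat
equation with an elementary fundamental solution. The formula follows as a
generating function for all heat invariants on every symmetric space, and as
an exact identity for all times when there is no compact factor.
\end{abstract}

\section{Introduction}

The coefficients in the short-time expansion of a heat kernel are universal
polynomials in the curvature and its derivatives, and in general only the
first few are known explicitly. For parallel curvature Avramidi found a
generating function for all of them, a Gaussian integral over the holonomy
algebra. He treated scalars in \cite{A96} and homogeneous bundles in
\cite{A07,A09}. His derivation writes the heat semigroup as an integral of
exponentials of twisted Lie derivatives over a complex contour and applies it
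to a delta-function. It is presented there as a formal solution.

For spaces of non-compact type the trace of the same formula is the case of
the identity element in Bismut's theorem on orbital integrals
\cite[Theorem 6.1.1]{Bis}; see \cite[Theorem 1.4]{SST}. That theorem is proved
by means of the hypoelliptic Laplacian.

Our aim is a direct proof of the formula, which is Theorem~\ref{main} below.
Let $M=G/H$ be of non-compact type. We write an equivariant solution of the
heat equation in the coordinates $e^{\omega/2}e^Xe^{\omega/2}$ on $G$, with
$\omega$ in the holonomy algebra. Its dependence on $\omega$ is explicit, so
we may take $\omega$ imaginary. The result solves the scalar heat equation on
a space of positive matrices, whose heat kernel is a Gaussian divided by the
square root of a Jacobian. Integrating the initial data against this kernel
gives the formula. Compact factors then require only a change of sign, and
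flat factors only Mehler's formula.

The passage to positive matrices is an instance of Flensted-Jensen's duality
\cite{FJ78,FJ80}, and the kernel on that space is Gangolli's \cite{Gan}. We
prove what we need of both. We quote only textbook facts about symmetric
spaces and heat semigroups.

\section{Geometry of Symmetric Spaces}

\subsection{Curvature Algebra}

Let $M$ be a simply connected Riemannian symmetric space of dimension $n$,
with base point $o$. It is a product $M_0\times M_+\times M_-$ of a Euclidean
space, a space of compact type and a space of non-compact type. We use the
notation of \cite{A07}. In an orthonormal basis $P_a$ of $\fm=T_oM$ write
\begin{equation}
R_{abcd}=\beta_{ik}E^i{}_{ab}E^k{}_{cd},\qquad D_i=-\beta_{ik}E^k ,
\end{equation}
where $E^1,\dots,E^p$ are linearly independent antisymmetric matrices and
$(\beta_{ik})$ is symmetric with inverse $(\beta^{ik})$. Repeated indices are
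summed, and $R=R_{abab}$ is the scalar curvature.

By Cartan's theory \cite{H78}, the $D_i$ are a basis of the holonomy algebra
$\fh$. We call them $L_i$ when they are regarded as abstract generators. The
Lie algebra of the transvection group is $\fg=\fm\oplus\fh$, of dimension
$N=n+p$, with
\begin{equation}
[P_a,P_b]=E^i{}_{ab}L_i,\qquad [L_i,P_b]=D^a{}_{ib}P_a,\qquad
[L_i,L_k]=F^j{}_{ik}L_j .
\end{equation}
Thus for $\omega=\omega^iL_i$ the map $\ad\omega$ equals
$D(\omega)=\omega^iD_i$ on $\fm$ and $F(\omega)=\omega^iF_i$ on $\fh$, where
$(F_i)^j{}_k=F^j{}_{ik}$.

On each non-flat irreducible factor the metric is a multiple of the Killing
form. It therefore extends to an invariant form $\gamma$ on $\fg$ with
$\fm\perp\fh$. The identity $\gamma([P_a,P_b],L_k)=\gamma(P_a,[P_b,L_k])$
shows that $\gamma|_{\fh}=\beta$. In particular $\beta$ is positive definite
for $M_+$ and negative definite for $M_-$. Put
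\begin{equation}
R_H=-\tfrac14\beta^{ik}\tr F_iF_k,\qquad c=\tfrac18R+\tfrac16R_H,\qquad
J(A)=\det\frac{\sinh(A/2)}{A/2}.
\end{equation}
We have $\beta^{ik}\tr D_iD_k=-R$. The trace of $\sum_a(\ad P_a)^2$ on $\fm$
is also $-R$, and so is its trace on $\fh$, because $\ad P_a$ interchanges
$\fm$ and $\fh$. Hence, in any basis $e_A$ of $\fg_\CC$,
\begin{equation}\label{trace}
\gamma^{AB}\tr(\ad e_A\ad e_B)=-3R-4R_H=-24c .
\end{equation}

\subsection{Homogeneous Bundles}\label{bundles}

Let $\cV$ be a Hermitian bundle over $M$, with fiber $V$ at $o$; real bundles
are complexified. As in \cite{A07}, it carries a unitary connection whose
curvature is parallel and is given at $o$ by
\begin{equation}\label{Omega}
\Omega_{ab}=-E^i{}_{ab}\cR_i+\cB_{ab}.
\end{equation}
Here $\cR(\omega)=\omega^i\cR_i$ is a representation of $\fh$ by
skew-Hermitian matrices. The $\cB_{ab}$ commute with each other and with the
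$\cR_i$, and vanish unless both indices belong to $M_0$. We put
$\cR^2=\beta^{ik}\cR_i\cR_k$. The twisted spin-tensor bundles of \cite{A07}
are the case where $\cR$ comes from a representation of $\mathfrak{so}(n)$.
We do not need this assumption.

The curvature at $o$ determines the bundle with its connection. Indeed, if
$\cV'$ has the same fiber and curvature at $o$, the parallel curvature of
$\mathrm{Hom}(\cV,\cV')$ annihilates the identity of $V$. By the
Ambrose--Singer theorem the identity extends to a parallel isomorphism.

\medskip\noindent{\bf Remark.} Every parallel curvature has the form
(\ref{Omega}). The holonomy algebra $\hat\fh$ of $TM\oplus\cV$ is spanned by
the pairs $(R(x,y),\Omega(x,y))$ and annihilates both curvature tensors. So
$[x,y]=-(R(x,y),\Omega(x,y))$ makes $\fm\oplus\hat\fh$ a central extension of
$\fg$. By Whitehead's lemma it splits over the semisimple ideal $[\fg,\fg]$,
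a commutator being lifted to the commutator of any preimages. Thus tangent
vectors lift to themselves, and $L_i$ lifts to a pair $(D_i,\cR_i)$. The
lifted ideal commutes with $T_oM_0$ by the Jacobi identity, and
$[T_oM_0,T_oM_0]$ is central. This is (\ref{Omega}).
\medskip

Let $\Delta=\nabla^a\nabla_a$, let $U(t;x,x')$ be the smooth kernel of
$e^{t\Delta}$, and let $\Ud(t)=U(t;o,o)$. We use two standard facts, valid on
any complete manifold.
\begin{itemize}
\item[(H1)] If $\varphi$ is a smooth section with compact support, then
$e^{t\Delta}\varphi$ is smooth on $[0,\infty)\times M$ and
$|e^{t\Delta}\varphi|\le\sup|\varphi|$; see \cite{Gun}.
\item[(H2)] As $t\to0$, $\Ud(t)\sim(4\pi t)^{-n/2}\sum_k a_kt^k$ with locally
determined coefficients. When the curvatures are parallel, $a_k$ is a
universal homogeneous polynomial of degree $k$ in $R_{abcd}$ and
$\Omega_{ab}$; see \cite{Gil}.
\end{itemize}

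\subsection{Two Real Slices of the Complex Group}\label{slices}

From here to the end of Section 3 we assume that $M=M_-$.

Let $G$ be the simply connected group with Lie algebra $\fg$, and $H$ the
connected subgroup with Lie algebra $\fh$. Then $M=G/H$, and
$(X,h)\mapsto e^Xh$ is a diffeomorphism $\fm\times H\to G$
\cite[Ch.~VI]{H78}. So $H$ is simply connected and $\cR$ integrates to a
unitary representation $\tau$ of $H$. The canonical connection on
$G\times_HV$ has the parallel curvature $-\cR([P_a,P_b])$, and hence this
bundle is $\cV$. Its sections are the functions $\varphi:G\to V$ with
$\varphi(gh)=\tau(h)^{-1}\varphi(g)$. In terms of left-invariant vector
fields, $\Delta\varphi=P_aP_a\varphi$ and $L_i\varphi=-\cR_i\varphi$. The
Laplacian of the bi-invariant indefinite metric $\gamma$ on $G$ is
$\Delta_G=P_aP_a+\beta^{ik}L_iL_k$. Thus on sections
\begin{equation}\label{casimir}
\Delta_G=\Delta+\cR^2 .
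\end{equation}

The second slice is Riemannian. The form $\gamma$ is positive definite on
$\fz=\fm\oplus\ii\fh$, and we use its norm and Lebesgue measure on $\fz$ and
its subspaces. Let $G_\CC$ be the adjoint group of $\fg_\CC$, with the
bi-invariant holomorphic metric $\gamma$. Let $K$ be its compact real form
with Lie algebra $\ii\fz$. In an orthonormal basis of $\fz$ the matrices
$\ad\xi$, $\xi\in\fz$, are Hermitian, and
\[
Z=\exp\fz=\{gg^*:g\in G_\CC\}
\]
is the usual model of the symmetric space $G_\CC/K$ by positive matrices. The
metric $\gamma$ restricts to a Riemannian metric on $Z$, invariant under
$z\mapsto gzg^*$. It is complete and has non-positive curvature, and
$\exp:\fz\to Z$ is a global system of normal coordinates at $1$
\cite[Ch.~VI]{H78}. The formula for the differential of $\exp$ gives
\begin{equation}
d\vol_Z=j(\xi)\,d\xi,\qquad j(\xi)=J(\ad\xi).
\end{equation}
Let $r=|\xi|$ be the distance from $1$. The eigenvalues of $\ad\xi$ are real,
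and the derivative of $\log(\sinh x/x)$ lies in $[0,1]$ for $x\ge0$. Therefore
\begin{equation}\label{jbound}
0\le\partial_r\log j\le C,\qquad 1\le j\le e^{Cr}.
\end{equation}
Here and below $C$ denotes varying constants.

The two slices are compared by means of the holomorphic map
\begin{equation}
\kappa:\fh_\CC\times\fm_\CC\to G_\CC,\qquad
\kappa(\omega,X)=e^{\omega/2}e^Xe^{\omega/2}.
\end{equation}
The submanifold $S=\exp(\ii\fh)$ of $Z$ is closed and totally geodesic, with
normal space $\fm$ at $1$. For $\omega\in\ii\fh$ the isometry
$z\mapsto e^{\omega/2}ze^{\omega/2}$ preserves $S$ and takes $1$ to
$e^\omega$. So $\kappa:\ii\fh\times\fm\to Z$ is the normal exponential map of
$S$. In a complete simply connected manifold of non-positive curvature, the
normal exponential map of a closed connected totally geodesic submanifold is a
diffeomorphism, and normal geodesics realize the distance to the submanifold
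\cite{BO}. (In our case this is Mostow's decomposition \cite{Mos}.) Hence
$(\omega,X)$ are global coordinates on $Z$, and by the triangle inequality
\begin{equation}\label{dist}
|X|\le r,\qquad |\omega|\le r+|X|\le 2r .
\end{equation}

Write $d\vol_Z=w(\omega,X)\,d\omega\,dX$. Carried back to $1$ by the isometry
with $g=e^{-X/2}e^{-\omega/2}$, the differential of $\kappa$ sends
$(\dot\omega,\dot X)$ to
\[
\left(e^{-\ad X/2}\,\frac{1-e^{-\ad\omega/2}}{\ad\omega}
+e^{\ad X/2}\,\frac{e^{\ad\omega/2}-1}{\ad\omega}\right)\dot\omega
+\frac{\sinh(\ad X/2)}{\ad X/2}\,\dot X .
\]
Consequently
\begin{equation}\label{w}
w(\omega,0)=J(F(\omega)),\qquad
w(\omega,X)\le Ce^{C|\omega|}\quad\text{for }|X|\le1 .
\end{equation}

\section{Heat Semigroup}

\subsection{Heat Equation on the Riemannian Slice}

For $t>0$ and $\xi\in\fz$ put
\begin{equation}\label{Phi}
\Phi(t;e^\xi)=(4\pi t)^{-N/2}\,j(\xi)^{-1/2}
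\exp\left(-\frac{|\xi|^2}{4t}+ct\right).
\end{equation}

\begin{proposition}\label{scalar}
Let $v$ be a smooth matrix-valued function on $[0,t]\times Z$ such that
$\partial_sv=\Delta_Zv$ and $|v|\le Ce^{Cr}$. Then
\[
v(t;1)=\int_Z\Phi(t;z)\,v(0;z)\,d\vol_Z(z).
\]
\end{proposition}

\begin{proof}
We first show that $\partial_t\Phi=\Delta_Z\Phi$. Let $f=j^{-1/2}$ and
$q=(4\pi t)^{-N/2}e^{-r^2/4t}$. Since
$\Delta_Zr=(N-1)/r+\partial_r\log j$, the terms containing
$\partial_r\log j$ cancel in $\Delta_Z(qf)$, and
$\Delta_Z(qf)=f\,\partial_tq+q\,\Delta_Zf$. So we need $\Delta_Zf=cf$.

Let $\fa\subset\fz$ be maximal abelian, so that $\fa_\CC$ is a Cartan
subalgebra of $\fg_\CC$. On $\fa$ we have $f=\Pi/\delta$, where
$\Pi=\prod\alpha$ and $\delta=\prod2\sinh(\alpha/2)$ are products over the
positive roots. The $K$-orbits in $Z$ meet $\exp\fa$ orthogonally, and the
regular ones have volume proportional to $\delta^2$. As $f$ is $K$-invariant,
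the radial form of the Laplacian \cite[Ch.~II, \S3]{H84} gives, at regular
points,
\[
\Delta_Zf=\delta^{-2}\operatorname{div}_\fa(\delta^2\operatorname{grad}_\fa f)
=\delta^{-1}\left(\Delta_\fa\Pi-f\,\Delta_\fa\delta\right).
\]
The polynomial $\Delta_\fa\Pi$ is skew under the Weyl group, so it is
divisible by $\Pi$, and it vanishes because its degree is smaller. Weyl's
denominator formula $\delta=\sum_\sigma(\det\sigma)e^{\sigma\rho}$, where
$\rho$ is half the sum of the positive roots, gives
$\Delta_\fa\delta=|\rho|^2\delta$. Thus $\Delta_Zf/f$ is constant on a dense
set, and hence on $Z$. Since $f=1-\frac1{48}\tr(\ad\xi)^2+O(|\xi|^4)$ in
normal coordinates, its value at $\xi=0$ is $c$ by (\ref{trace}).

Now fix a smooth function $\eta$ equal to $1$ on $(-\infty,0]$ and to $0$ on
$[1,\infty)$. For $\ell\ge1$ and $0\le s<t$ put $\chi=\eta(r-\ell)$ and
$I(s)=\int_Z\chi\,\Phi(t-s)\,v(s)$. By Green's formula,
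\[
I'(s)=\int_Z\bigl(2\,\partial_r\chi\,\partial_r\Phi(t-s)
+\Phi(t-s)\,\Delta_Z\chi\bigr)\,v(s).
\]
The bracket is supported in $\ell\le r\le\ell+1$. By (\ref{jbound}) it is
bounded there by $Ce^{-r^2/8t}$, uniformly in $s$ and $\ell$. Hence
$|I'(s)|\le Ce^{C\ell-\ell^2/8t}$. As $s\to t$ the Gaussian concentrates at
$\xi=0$, so $I(s)\to v(t;1)$. Integrate over $s$ and let $\ell\to\infty$.
\end{proof}

\subsection{Rotation of the Holonomy Variables}

Let $\psi$ be a smooth radial function on $\fm$ with compact support. Define
$\varphi:G\to\mathrm{End}\,V$ by
\begin{equation}
\varphi(e^Xh)=\psi(X)\,\tau(h)^{-1}.
\end{equation}
The columns of $\varphi$ are smooth sections of $\cV$ with compact support.

\begin{proposition}\label{rotation}
For every $t>0$,
\begin{equation}\label{semigroup}
(e^{t\Delta}\varphi)(1)=e^{-t\cR^2}\int_\fm dX\,\psi(X)
\int_{\ii\fh}d\omega\;w(\omega,X)\,\Phi(t;\kappa(\omega,X))\,e^{-\cR(\omega)} .
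\end{equation}
\end{proposition}

\begin{proof}
Let $u(s)=e^{s\cR^2}e^{s\Delta}\varphi$. The matrix $\cR^2$ commutes with
$\tau(H)$. By (H1) and (\ref{casimir}), $u$ is smooth and bounded on
$[0,t]\times G$, and $\partial_su=\Delta_Gu$. Since $\psi$ is radial,
$\varphi(hg)=\varphi(g)\tau(h)^{-1}$ for $h\in H$. The semigroup commutes
with left translations, so
\begin{equation}\label{equiv}
u(s;h_1gh_2)=\tau(h_2)^{-1}u(s;g)\,\tau(h_1)^{-1},\qquad h_1,h_2\in H.
\end{equation}
For $X\in\fm$ and all complex $\omega\in\fh_\CC$ define
\[
v(s;\omega,X)=e^{-\cR(\omega)/2}\,u(s;e^X)\,e^{-\cR(\omega)/2}.
\]
For real $\omega$ this is $u(s;e^{\omega/2}e^Xe^{\omega/2})$, by
(\ref{equiv}). For imaginary $\omega$ we regard it, through $\kappa$, as a
smooth function on $[0,t]\times Z$. We claim that $\partial_sv=\Delta_Zv$.

The components $g_{AB}$ of $\kappa^*\gamma$ in the coordinates
$(\omega^i,X^a)$ are entire functions. Where $\det(g_{AB})\ne0$, form their
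Christoffel symbols and the operator
\[
\mathcal D=g^{AB}\left(\partial_A\partial_B-\Gamma^C{}_{AB}\,\partial_C\right).
\]
It can be applied to $v$, which is holomorphic in $\omega$ and smooth in the
real variable $X$. On $\fh\times\fm$ it is the coordinate expression of
$\Delta_G$, because the homomorphism $G\to G_\CC$ preserves $\gamma$. On
$\ii\fh\times\fm$ it is the coordinate expression of $\Delta_Z$, because its
form is unchanged by the linear substitution $\omega^k=\ii x^k$. On this
second slice $\det(g_{AB})$ has no zeros, since $\kappa$ is a diffeomorphism
onto $Z$.

Fix $s$ and $X$. Then $(\partial_s-\mathcal D)v$ is a meromorphic function of
$\omega\in\fh_\CC$, regular at all points of $\ii\fh$ and in particular near
$0$. It vanishes for small real $\omega$, because $\partial_su=\Delta_Gu$. So
it vanishes identically, which proves the claim.

Finally, $|v|\le Ce^{C|\omega|}\le Ce^{2Cr}$ on $[0,t]\times Z$ by
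(\ref{dist}). We also have $v(0;\omega,X)=\psi(X)e^{-\cR(\omega)}$ and
$v(t;0,0)=u(t;1)$. Proposition~\ref{scalar} now gives (\ref{semigroup}).
\end{proof}

\section{Heat Kernel}

\subsection{Heat Kernel Diagonal and Its Asymptotics}

We return to a general $M=M_0\times M_+\times M_-$. The Gaussian average of a
polynomial $f$ on $\fh_\CC$ is
$\langle f\rangle=\bigl(\exp(\beta^{ik}\partial_i\partial_k)f\bigr)(0)$. As in
\cite{A07}, odd moments vanish and
\begin{equation}\label{moments}
\langle\omega^{i_1}\cdots\omega^{i_{2k}}\rangle
=\frac{(2k)!}{k!}\,\beta^{(i_1i_2}\cdots\beta^{i_{2k-1}i_{2k})}.
\end{equation}
If there is no compact factor, then $\beta$ is positive definite on $\ii\fh$,
and the average is the integral
\begin{equation}\label{average}
\langle f\rangle=\int_{\ii\fh}\frac{d\omega}{(4\pi)^{p/2}}\,
e^{-\beta(\omega,\omega)/4}f(\omega),
\end{equation}
where $d\omega=|\det\beta|^{1/2}dx$ for $\omega^k=\ii x^k$. This integral
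converges for every continuous $f$ of at most exponential growth.

\begin{theorem}\label{main}
Let $M$ be a simply connected symmetric space and $\cV$ a bundle with the
parallel curvature (\ref{Omega}). The formula
\begin{align}
\Ud(t)={}&(4\pi t)^{-n/2}
\det\nolimits_{TM}\left(\frac{\sinh t\cB}{t\cB}\right)^{-1/2}
\exp\left\{\left(\frac18R+\frac16R_H-\cR^2\right)t\right\}\notag\\
&\times\Biggl\langle\cosh\bigl[\sqrt t\,\cR(\omega)\bigr]\,
\det\nolimits_{\fh}\left(\frac{\sinh[\sqrt t\,F(\omega)/2]}
{\sqrt t\,F(\omega)/2}\right)^{1/2}\notag\\
&\qquad\qquad\times
\det\nolimits_{TM}\left(\frac{\sinh[\sqrt t\,D(\omega)/2]}
{\sqrt t\,D(\omega)/2}\right)^{-1/2}\Biggr\rangle\label{formula}
\end{align}
holds in the following senses.
\begin{itemize}
\item[(a)] For every $M$ it is an identity of asymptotic series. Expanding the
right side in $t$ and using (\ref{moments}) gives all the coefficients
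$a_k\in\mathrm{End}\,V$.
\item[(b)] If $M$ has no compact factor, it is an exact identity for every
$t>0$, with the average (\ref{average}).
\end{itemize}
\end{theorem}

\begin{proof}
Put
$\Psi(\omega)=\cosh[\cR(\omega)]\,J(F(\omega))^{1/2}J(D(\omega))^{-1/2}$, so
that the average in (\ref{formula}) is $\langle\Psi(\sqrt t\,\omega)\rangle$.
Since $J$ is even, $\cosh\cR$ may be replaced by $e^{-\cR}$ under the average.

\smallskip\noindent{\it Non-compact type.}
In (\ref{semigroup}) take $\psi\ge0$ with integral $1$, and shrink its support
to $0$. The left side is $\int_MU(t;o,x)\varphi(x)\,d\vol(x)$. It tends to
$\Ud(t)$, because the $X^a$ are normal coordinates on $M$. For $|X|\le1$ the
inner integrand on the right is bounded by $Ce^{C|\omega|-|\omega|^2/4t}$, by
(\ref{jbound}), (\ref{dist}) and (\ref{w}). So the inner integral is
continuous in $X$, and in the limit
\[
\Ud(t)=e^{-t\cR^2}\int_{\ii\fh}J(F(\omega))\,\Phi(t;e^\omega)\,
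e^{-\cR(\omega)}\,d\omega .
\]
Insert (\ref{Phi}) with $j(\omega)=J(D(\omega))J(F(\omega))$, and replace
$\omega$ by $\sqrt t\,\omega$. This gives (b). The function $\Psi$ is smooth
on $\ii\fh$ and grows at most exponentially. Its Taylor remainder of order
$m$ is therefore bounded by $C|\omega|^me^{C|\omega|}$, and contributes
$O(t^{m/2})$ to the average. This gives (a).

\smallskip\noindent{\it Compact type.}
Replace $(E^i,\beta)$ by $(-E^i,-\beta)$ and keep $D_i$, $F_i$ and $\cR_i$.
The new data belong to the dual space of non-compact type, with Lie algebra
$\ii\fm\oplus\fh$, and to the bundle over it constructed in
Section~\ref{slices}. Both $R_{abcd}$ and $\Omega_{ab}$ change sign, so $a_k$
is multiplied by $(-1)^k$, by (H2). The coefficient of $t^k$ in
$e^{(c-\cR^2)t}\langle\Psi(\sqrt t\,\omega)\rangle$ is also multiplied by
$(-1)^k$. Indeed, for fixed $D_i,F_i,\cR_i$ it is homogeneous of degree $k$ in
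$\beta^{-1}$, by (\ref{moments}) and because $R$, $R_H$ and $\cR^2$ are linear
in $\beta^{-1}$. So (a) follows from the previous case.

\smallskip\noindent{\it A line bundle over Euclidean space.}
Here $\cB$ is an imaginary antisymmetric matrix. We may take
$\nabla_a=\partial_a-\frac12\cB_{ab}y^b$, so that
$\Delta=\partial\cdot\partial-(\cB y)\cdot\partial-\frac14y\cdot\cB^2y$.
Mehler's formula (cf.\ \cite[\S4.2]{BGV}) reads
\[
U(t;y,0)=(4\pi t)^{-n/2}\det\left(\frac{\sinh t\cB}{t\cB}\right)^{-1/2}
e^{-y\cdot Ay/4},\qquad A=\cB\coth t\cB .
\]
To check it, note that $(\cB y)\cdot Ay=0$ and $\partial_tA=\cB^2-A^2$. So
$\partial_t$ and $\Delta$ both multiply this Gaussian by
$-\frac12\tr A+\frac14y\cdot(A^2-\cB^2)y$, and it tends to the delta-function
as $t\to0$. Setting $y=0$ gives (a) and (b).

\smallskip\noindent{\it Products.}
Write $\fh=\fh_+\oplus\fh_-$ according to the factors $M_\pm$. The fiber $V$
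is an orthogonal sum of subspaces $V_+\otimes V_-$ on which the $\cB_{ab}$ are
scalars and $\fh_\pm$ acts irreducibly on $V_\pm$. The space $V_\pm$ is the
fiber of a parallel subbundle of $\cV|_{M_\pm}$. By the uniqueness in
Section~\ref{bundles}, $\cV$ is thus a direct sum of exterior tensor products
of bundles of the three kinds above. With $e^{-\cR}$ in place of $\cosh\cR$,
both sides of (\ref{formula}) respect direct sums and exterior tensor
products.
\end{proof}

Since the $a_k$ are local, part (a) applies to all locally symmetric spaces.
On a compact one the global heat invariants are $\vol(M)\tr_Va_k$.

\subsection{Regularization and Compact Factors}

In \cite{A07} the average is written as an integral of
$e^{-\beta(\omega,\omega)/4t}\Psi(\omega)$ over the contour
$e^{\ii\pi/4}\fh$, normalized by $\langle1\rangle=1$ and continued
analytically in $t$. When there is no compact factor this agrees with
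(\ref{average}). To see it, let $-\pi/2<\arg t<0$ and consider
\[
\zeta^p\int_\fh e^{-\zeta^2\beta(x,x)/4t}\,\Psi(\zeta x)\,dx .
\]
The factor $J(D(\zeta x))^{-1/2}$ is a product of terms
$\zeta\lambda/\sin\zeta\lambda$ with $\lambda$ real. So $\Psi(\zeta x)$ is
holomorphic for $\operatorname{Im}\zeta>0$ and grows at most exponentially in
$x$, locally uniformly in $\zeta$. The integral is therefore holomorphic in
$\zeta$ near the sector $\pi/4\le\arg\zeta\le\pi/2$. It is unchanged by
positive rescaling of $\zeta$, and hence constant. At $\zeta=e^{\ii\pi/4}$ it
is the integral of \cite{A07}. At $\zeta=\ii$ it is ours, which is holomorphic
for $\operatorname{Re}t>0$. So part (b) establishes the exactness expected in
\cite{A07} for the non-compact case.

With a compact factor the formula must in general be read as in part (a). For
scalars on the unit sphere $S^3$ the representations $D$ and $F$ of
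$\mathfrak{so}(3)$ are equivalent, so $\Psi=1$ and $c=1$. The right side of
(\ref{formula}) is then $(4\pi t)^{-3/2}e^t$, whichever contour is used, while
the left side tends to $1/\vol(S^3)$ as $t\to\infty$. Thus the hypothesis in
part (b) cannot be dropped.

\section{Conclusion}

The formula is due to Avramidi \cite{A96,A07,A09}, and its exact form for
non-compact type is contained in Bismut's theorem \cite{Bis}, which also covers
all other semisimple orbital integrals. The contribution of this paper is the
proof. It uses no identities for Killing fields, no gauged curvature group and
no complex isometries acting on distributions. It also needs neither a
hypoelliptic deformation nor the Plancherel formula. The only factors of the
solution that are continued analytically are the matrices
$e^{-\cR(\omega)/2}$.

The closest earlier argument is that of Flensted-Jensen \cite[\S6]{FJ78}.
Within his theory of spherical functions he expressed the scalar heat kernel of
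$M_-$ as an integral of the kernel of $G_\CC/K$. His duality for non-trivial
isotropy types appears in \cite{FJ80}, and a recent application of the
reduction to heat kernels on split groups is \cite{Shi}.
Proposition~\ref{rotation} applies this idea directly to a matrix-valued
solution of the heat equation. Its counterpart for compact groups, the
integration of the group heat kernel over the isotropy subgroup, is classical
\cite{Ben,Cam}; see also \cite[Ch.~5]{BGV}. The computation with roots in
Proposition~\ref{scalar} is the standard one for complex groups \cite{H84},
and the sign rule for dual spaces goes back to Cahn and Wolf \cite{CW}.

\end{document}
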